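# The solution of the matrix equation $w_t+\sum_{k=1}^n w_{x_k}\rho^{(k)}(w)=\rho(w)+[w,T\tilde\rho(w)]$ beyond wave breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral solution of this equation, due to Santini and Zenchuk, holds until characteristics cross. We continue it through shock formation, in any space dimension, for large data with simple real spectrum and any constant matrix $T$. The eigenvalues are Kruzhkov solutions of the scalar equation and never collide. The eigenvectors are explicit functions of them. The resulting solution has bounded variation and lasts as long as one explicit determinant stays away from zero; we give conditions under which it is global. We prove a uniqueness criterion and, for analytic coefficients, determine exactly the equations for which uniqueness holds for all data. For the matrix Hopf equation we show that the solution is the vanishing viscosity limit.

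## 1. Introduction

The method of characteristics solves the scalar equation
$$u_t+\sum_{k=1}^n u_{x_k}\rho^{(k)}(u)=\rho(u)\tag{1}$$
only until two characteristics meet. Afterwards the solution is continued, with shocks, as the Kruzhkov solution of $u_t+\operatorname{div}F(u)=\rho(u)$, where $F'=b:=(\rho^{(1)},\dots,\rho^{(n)})$ [1, 2].

Santini and Zenchuk [3] extended the method to the $N\times N$ matrix equation
$$w_t+\sum_{k=1}^n w_{x_k}\rho^{(k)}(w)=\rho(w)+[w,T\tilde\rho(w)],\qquad w(x,0)=f(x),\tag{2}$$
with $T$ diagonal. Each eigenvalue $e_j$ of $w$ obeys (1), and its eigenvector $v_j$ obeys a linear equation along the same characteristics. For $\rho=\tilde\rho=0$ they deduced an implicit equation, which can be written
$$w\,v_j=f\big(x-t\,b(e_j)\big)\,v_j,\qquad j=1,\dots,N.\tag{3}$$
These results, and later ones [4, 5], concern smooth solutions. Equation (2) is not in conservation form, and each characteristic speed has multiplicity $N$. Even for $n=1$ it therefore lies outside the theory of Bianchini and Bressan [6], which requires strict hyperbolicity and small variation.

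Our main result is a formula that solves (2) both before and after breaking. We assume throughout the following.

- The functions $\rho^{(k)},\rho,\tilde\rho$ are smooth, the flow $\varphi_t$ of $\dot a=\rho(a)$ is complete, and $T$ is any real constant matrix.
- The datum $f$ is $C^1$ with bounded derivatives. Its values lie in a compact subset of the open set $\mathcal M$ of real matrices with $N$ distinct real eigenvalues.

Functions of $w\in\mathcal M$ are defined by diagonalization. Let $\epsilon_1<\dots<\epsilon_N$ be the eigenvalues of $f$, and let $\mathbf v_j$ be $C^1$ unit eigenvectors with $\det(\mathbf v_1,\dots,\mathbf v_N)>0$. Let $e_j(x,t)$ be the Kruzhkov solution of (1) with datum $\epsilon_j$, and put
$$y_j=x-\int_0^t b\big(\varphi_{-s}(e_j(x,t))\big)\,ds,\qquad \theta_j=\int_0^t\tilde\rho\big(\varphi_{-s}(e_j(x,t))\big)\,ds.\tag{4}$$
The formula is
$$w=V\operatorname{diag}(e_1,\dots,e_N)\,V^{-1},\qquad V=(v_1,\dots,v_N),\qquad v_j=\exp(-\theta_jT)\,\mathbf v_j(y_j).\tag{5}$$

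In §2 we define entropy solutions of (2) and show that the spectral decoupling survives shocks.

In §3 we prove that (5) is an entropy solution as long as $\det V$ stays away from zero, and we give conditions under which this is so for all time.

In §4 we prove a uniqueness criterion, under which (3) remains valid after breaking. We also classify the equations that have uniqueness for all data.

In §5 we prove that, for the equation $w_t+w_xw=0$, formula (5) is the vanishing viscosity limit.

The closest work on discontinuous solutions is one-dimensional. LeFloch [7] solved $u_t+F(u)_x=0$, $v_t+F'(u)v_x=0$ for convex $F$, using Volpert's product and Lax's formula. Our eigenvector formula and our uniqueness argument develop his. Joseph [8] found the viscous limit of $u_t+(c\cdot u)u_x=0$ with $u$ a vector, which is the rank-one reduction $w=uc^{\mathsf T}$ of the equation of §5. The one-sided condition of §4 is modelled on Hoff's inequality for scalar laws [9]. To our knowledge, shock solutions of the full equation (2) have not been constructed before.

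We do not treat multiple or complex eigenvalues. Where uniqueness fails, we do not claim that (5) is the solution selected by viscosity.

## 2. The spectral form of discontinuous solutions

Let $S_\tau=\mathbb R^n\times(0,\tau)$. By a BV function we mean a bounded function with bounded variation on bounded subsets of $S_\tau$.

We use the standard calculus of such functions [2, 10]. The derivative of $z$ splits into a jump part $(z^+-z^-)\nu\,\mathcal H^n$ and a diffuse part $D^dz$. Here $\nu=(\nu_0,\nu_1,\dots,\nu_n)$ is the unit normal to the jump set, pointing to the $+$ side, and $\nu_0$ is its time component. The diffuse part obeys the ordinary chain rule for $C^1$ functions of $(x,t,z)$, with coefficients evaluated at approximate limits. In relations between measures, a function stands for its product with $dx\,dt$.

Put $q_\nu(a)=\nu_0+\sum_k\nu_k\rho^{(k)}(a)$. The Rankine–Hugoniot and Oleinik conditions for (1) are
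$$c(s):=\int_0^s q_\nu\big(u^-+r(u^+-u^-)\big)\,dr\ \ge 0\quad(0\le s\le1),\qquad c(1)=0.\tag{6}$$
They imply
$$q_\nu(u^-)\ge0\ge q_\nu(u^+).\tag{7}$$
If $u^+=u^-$, they say that the surface is characteristic.

We recall the scalar theory [1, 2]. For bounded Lipschitz data, the Kruzhkov solution is the unique BV function which takes the data, satisfies (1) for the diffuse derivatives, and satisfies (6) at $\mathcal H^n$-almost every jump. It is the $L^1_{loc}$ limit, as $\mu\downarrow0$, of the solutions of (1) with $\mu\Delta u$ added on the right. It depends continuously in $L^1_{loc}$ on the data and on $\rho$, and it obeys the comparison principle in cones of determinacy.

For $w\in\mathcal M$, let $\Pi_j$ be the orthogonal projector onto the eigenline of the $j$-th eigenvalue $e_j$. Both $e_j$ and $\Pi_j$ are smooth functions of $w$.

**Definition.** An *entropy solution* of (2) in $S_\tau$ is a BV function $w$, with values in a compact subset of $\mathcal M$ and trace $f$ at $t=0$, such that:

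(E1) $D^d_tw+\sum_k D^d_{x_k}w\,\rho^{(k)}(w)=\rho(w)+[w,T\tilde\rho(w)]$;

(E2) at $\mathcal H^n$-almost every jump point, $e_j^\pm$ satisfy (6) for each $j$ such that the pair $(e_j,\Pi_j)$ jumps.

The second part of the next proposition explains (E2) in terms of the matrix equation itself.

**Proposition 1.** Let $w$ be BV with values in a compact subset of $\mathcal M$, and put $\mathcal D_j=D^d_t+b(e_j)\cdot D^d_x$.

i) Condition (E1) is equivalent to
$$\mathcal D_je_j=\rho(e_j),\qquad \mathcal D_j\Pi_j=-\tilde\rho(e_j)\,Q(\Pi_j),\qquad j=1,\dots,N,\tag{8}$$
where $Q(\Pi)=(I-\Pi)T\Pi+\Pi T^{\mathsf T}(I-\Pi)$. In particular, the eigenvalues of an entropy solution are the Kruzhkov solutions with data $\epsilon_j$.

ii) Suppose that only the $j$-th pair jumps at some point. Then $w^+-w^-$ has rank one, the segment $w^s=w^-+s(w^+-w^-)$, $0\le s\le1$, lies in $\mathcal M$, and
$$\int_0^s(w^+-w^-)\,q_\nu(w^r)\,dr=c(s)\,(w^+-w^-),\tag{9}$$
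with $c$ computed from $e_j^\pm$.

Proof. i) By the chain rule, the claim is a pointwise statement about the densities of the measures involved. We may therefore use a unit eigenvector $v$, chosen locally in $\mathcal M$ as a smooth function of $w$. Write $e=e_j$. Differentiating $wv=ev$ gives
$$(\mathcal D_jw)v=(\mathcal D_je)v-(w-e)\mathcal D_jv.$$
Hence (E1), applied to $v$, reads
$$\big(\mathcal D_je-\rho(e)\big)v=(w-e)\big(\mathcal D_jv+\tilde\rho(e)Tv\big).$$
The kernel $\mathbb Rv$ and the range of $w-e$ are complementary, so both sides must vanish. The right side vanishes exactly when
$$\mathcal D_jv+\tilde\rho(e)Tv\in\mathbb Rv.$$
For $\Pi_j=vv^{\mathsf T}/|v|^2$ this is the second equation in (8). Since the eigenvectors form a basis, the equivalence follows. By (E2), the jumps of $e_j$ satisfy (6), which gives the last assertion.

ii) The matrices $w^\pm$ agree on the hyperplane spanned by the eigenvectors with $k\ne j$. Let $l$ be a nonzero row vector annihilating this hyperplane. Then $w^+-w^-=a\,l$ for a column vector $a$, and $lw^\pm=e_j^\pm l$. Therefore
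$$lw^s=e^sl,\qquad e^s=e_j^-+s(e_j^+-e_j^-).$$
The other eigenvalues of $w^s$ are the $e_k$ with $k\neq j$, and $e^s$ stays strictly between its neighbours. Thus $w^s\in\mathcal M$ and $l\,q_\nu(w^s)=q_\nu(e^s)\,l$, which gives (9). $\Box$

For such a jump, $c(1)=0$ is precisely Volpert's jump condition for (2), with the coefficients averaged over the segment. If also $c>0$ in $(0,1)$, solve $(\nu_1^2+\dots+\nu_n^2)\,s'=c(s)$. Then $w^s$, with $s$ evaluated at $\nu\cdot(t,x)/\mu$, is a viscous shock profile for
$$w_t+\sum_kw_{x_k}\rho^{(k)}(w)=\mu\Delta w.$$
The wave curves are thus straight lines, as in Temple's systems [11].

When several pairs jump on one surface, (E2) imposes these conditions on each of them. This cannot happen if $n=1$ and $\rho^{(1)}$ is strictly monotone, because $c(1)$ then vanishes for at most one $j$. We shall see that it is exceptional in general.

## 3. The spectral solution of (2) after breaking

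We first show that the eigenvalues never collide. The gradient bound in the proof is related to Brenier's level-set formulation of scalar laws [12].

**Proposition 2.** Let $u^0,u^1$ be Kruzhkov solutions of (1) whose data are bounded, have Lipschitz constant $L$, and satisfy $u^1-u^0\ge\delta>0$. Then, for every $\tau$, the difference $u^1-u^0$ has a positive lower bound in $S_\tau$.

Proof. By mollification we may take the data smooth with bounded derivatives; the bound will depend only on $\delta$, $L$, $\tau$ and the range of the data. For $0\le s\le1$, let $u$ solve the viscous equation with datum $(1-s)u^0(\cdot,0)+su^1(\cdot,0)$. Comparison with the flow $\varphi_t$ bounds $u$ in $S_\tau$, uniformly in $s$ and $\mu$. Let $K$ bound $|b'|$ and $|\rho'|$ on that range.

The function $p=\partial_su$ solves the linear equation
$$p_t+b(u)\cdot\nabla p-\mu\Delta p=\big(\rho'(u)-b'(u)\cdot\nabla u\big)\,p,\tag{10}$$
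and so does every directional derivative of $u$ in $x$. This equation preserves positivity. Initially $p\ge\delta$ and $|\nabla u|\le(L/\delta)p$. Hence $p\geq0$ and $|\nabla u|\le(L/\delta)p$ for all times.

The right side of (10) is therefore at least $-Kp-(KL/\delta)p^2$. By comparison, $p\ge m(t)>0$, where
$$\dot m=-Km-(KL/\delta)m^2,\qquad m(0)=\delta.$$
Integrate over $s$ and let $\mu\to0$. $\Box$

**Proposition 3.** i) If
$$\operatorname*{ess\,inf}_{S_\tau}|\det V|>0,\tag{11}$$
then (5) is an entropy solution of (2) in $S_\tau$. If (11) fails, no bounded matrix function in $S_\tau$ has the eigenpairs $(e_j,v_j)$.

ii) Condition (11) always holds for small $\tau$. It holds for every $\tau$ if $T=0$ and, for some $c_0$,
$$\det\big(\mathbf v_1(\eta_1),\dots,\mathbf v_N(\eta_N)\big)\ge c_0>0\qquad\text{for all }\eta_1,\dots,\eta_N\in\mathbb R^n.\tag{12}$$

iii) Condition (11) also holds for every $\tau$ if $T=\operatorname{diag}(T_1\ge\dots\ge T_N)$, the function $\tilde\rho$ is nondecreasing, and the initial eigenvectors can be rescaled so that
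$$(\mathbf v_j)_j=1,\qquad \sum_{i\ne j}|(\mathbf v_j)_i|\le\kappa<1.$$

No restriction is placed on the size of the eigenvalues or of $\nabla f$.

Proof. i) Let $X(a,t)=\int_0^tb(\varphi_{-s}(a))\,ds$. Differentiating the identity
$$X(\varphi_t(a),t)=\int_0^tb(\varphi_s(a))\,ds$$
in $t$ gives $X_t+\rho(a)X_a=b(a)$. The same holds with $\tilde\rho$ in place of $b$. Since $\mathcal D_je_j=\rho(e_j)$, the chain rule yields
$$\mathcal D_jy_j=0,\qquad \mathcal D_j\varphi_{-t}(e_j)=0,\qquad \mathcal D_j\theta_j=\tilde\rho(e_j),\qquad \mathcal D_jv_j=-\tilde\rho(e_j)Tv_j.\tag{13}$$
This computation is local. It remains valid when the curve traced back from $(x,t)$ to $y_j$ crosses shocks.

By (13), the projector onto $v_j$ satisfies (8). Moreover, $v_j$ is a $C^1$ function of $(x,t,e_j)$. So it is BV, and it jumps only where $e_j$ jumps, that is, where (6) holds.

By Proposition 2, the $e_j$ are ordered and uniformly separated. Under (11), the function (5) is therefore BV, with values in a compact subset of $\mathcal M$. It has trace $f$ and satisfies (E2). It satisfies (E1) by Proposition 1.

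Conversely, let a bounded $w$ have the eigenpairs $(e_j,v_j)$. Its spectral projectors
$$\prod_{k\ne j}\frac{w-e_k}{e_j-e_k}=v_jl_j$$
are bounded, by Proposition 2. Here the $l_j$ are the rows of $V^{-1}$. Since $|v_j|$ is bounded below, $V^{-1}$ is bounded, and (11) follows.

ii) We have $y_j-x=O(t)$ and $\theta_j=O(t)$ uniformly, which proves the first claim. The second is immediate from (5).

iii) The rescaling changes $\det V$ by a factor whose modulus is bounded above and below. Since $\varphi_{-s}$ is increasing, $\theta_1\le\dots\le\theta_N$. Define
$$\alpha_1=0,\qquad \alpha_{i+1}=\alpha_i+(T_{i+1}-T_i)\theta_i.$$
Multiply row $i$ of $V$ by $\exp\alpha_i$, and column $j$ by $\exp(T_j\theta_j-\alpha_j)$. The $(i,j)$ entry becomes $(\mathbf v_j)_i(y_j)\exp\omega_{ij}$, where $\omega_{jj}=0$ and
$$\omega_{ij}=\sum_{m=j}^{i-1}(T_{m+1}-T_m)(\theta_m-\theta_j)\quad(i>j),\qquad \omega_{ij}=-\sum_{m=i}^{j-1}(T_{m+1}-T_m)(\theta_m-\theta_j)\quad(i<j).$$
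In both cases $\omega_{ij}\le0$. The new matrix thus differs from $I$ by a matrix whose absolute column sums are at most $\kappa$. Hence
$$|\det V|\ge(1-\kappa)^N\exp\Big(-\sum_jT_j\theta_j\Big).\qquad\Box$$

We can now explain why simultaneous jumps are exceptional. By (6), the jump set of $e_j$ meets each hyperplane $t=\text{const}$ in a Lebesgue null set. Translate each $\epsilon_j$ by its own small vector, keeping the eigenvectors. By Fubini's theorem, for almost every choice of these vectors no two jump sets overlap in positive $\mathcal H^n$ measure. For such data, under (11), every shock of (5) has rank one, and (5) satisfies (2) as an identity of measures in Volpert's sense.

## 4. Uniqueness and the implicit equation (3)

The characteristics of the $j$-th family are
$$\gamma(y,t)=y+\int_0^tb\big(\varphi_s(\epsilon_j(y))\big)\,ds.$$
We call one of them *undisturbed* up to time $t$ if, for all $0<s\le t$, we have $\det\partial_y\gamma(y,s)>0$ and $e_j$ has the approximate limit $\varphi_s(\epsilon_j(y))$ at $(\gamma(y,s),s)$.

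**Proposition 4.** i) Every entropy solution has the eigenvector $v_j$ of (5) at almost every point covered by undisturbed characteristics of the $j$-th family.

ii) Suppose that, for some constant $C$,
$$b'(e_j)\cdot D^d_xe_j\le C\quad\text{in }S_\tau,\qquad j=1,\dots,N.\tag{14}$$
Then an entropy solution exists in $S_\tau$ if and only if (11) holds. It is unique and is given by (5).

iii) Let $N\ge2$ and assume (11). Then either
$$\varphi_{-t}(e_j)=\epsilon_j(y_j)\quad\text{a.e. in }S_\tau,\qquad j=1,\dots,N,\tag{15}$$
or there is a continuum of entropy solutions. In particular, (11) and (14) imply (15), which for $\rho=\tilde\rho=0$ gives (3).

Proof. Let $\hat w$ be any entropy solution. By Proposition 1, its eigenvalues are the $e_j$. Fix $j$, write $u=e_j$, and put $z=|\hat\Pi_j-\Pi_j|^2$, where $\Pi_j$ projects onto the vector $v_j$ of (5).

Both projectors satisfy (8), and $Q$ is Lipschitz on the set of projectors. So, for some $K$,
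$$\mathcal D_jz\le Kz,\qquad z|_{t=0}=0.$$
Condition (6) holds at almost every jump of $u$ or of $z$. Indeed, if $z$ jumps and $u$ does not, then it is $\hat\Pi_j$ that jumps, and (E2) gives $q_\nu(u)=0$.

i) Consider the open set of $(y,t)$ for which the Jacobian has stayed positive. There the map $(y,t)\mapsto(\gamma,t)$ is a local $C^1$ diffeomorphism. Thus $Z(y,t)=z(\gamma(y,t),t)$ is locally BV, and $D_tZ$ is the pull-back of $D_tz+\gamma_t\cdot D_xz$.

Restrict this measure to the Borel set on which $u$ has the approximate limit $\varphi_t(\epsilon_j(y))$. On that set $\gamma_t=b(u)$, and the jump part vanishes because $q_\nu(u)=0$. So $D_tZ\le KZ$ there.

By the slicing theorem [10, §3.11], for almost every $y$ the function $Z(y,\cdot)$ satisfies the same inequality while the characteristic is undisturbed. Since $Z(y,0+)=0$ and $Z\geq0$, it vanishes on that interval.

ii) Consider the measure $\partial_tz+\operatorname{div}(z\,b(u))$. By (14), its diffuse part satisfies
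$$\mathcal D_jz+z\,b'(u)\cdot D^d_xu\le(K+C)z.$$
Its jump part is $\big(z^+q_\nu(u^+)-z^-q_\nu(u^-)\big)\mathcal H^n$, which is nonpositive by (7). Integrate over the cones $|x|<R-t\sup|b(u)|$ and apply Gronwall's lemma. We get $z=0$. Thus $\hat w$ has the eigenpairs $(e_j,v_j)$, and Proposition 3(i) completes the proof.

iii) Put $\zeta=\varphi_{-t}(e_j)-\epsilon_j(y_j)$. This is a bounded $C^1$ function of $(x,t,e_j)$ with zero initial trace, and $\mathcal D_j\zeta=0$ by (13). Choose $k\ne j$ and replace $v_j$ in (5) by
$$\exp(-\theta_jT)\big(\mathbf v_j(y_j)+\lambda\,\zeta\,\mathbf v_k(y_j)\big).$$
For small $|\lambda|$ the determinant stays away from zero, and the proof of Proposition 3(i) gives an entropy solution with datum $f$. These solutions are distinct unless $\zeta=0$ a.e.

Finally, for $\rho=\tilde\rho=0$, equation (15) gives $f(y_j)v_j=\epsilon_j(y_j)v_j=e_jv_j=wv_j$, which is (3). $\Box$

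**Proposition 5.** Condition (14) holds in each of the following cases.

a) For all data and all $\tau$, if $b'(a)=g(a)\beta$ with a fixed vector $\beta$ and $g\ge0$. This includes $n=1$ with $\rho^{(1)}$ monotone.

b) For arbitrary $b$, if for each $j$ we have $b'(a)\cdot\nabla\epsilon_j(y)\le0$ for all $y$ and all $a$ in a closed interval containing the values of $e_j$ in $S_\tau$.

c) For arbitrary $b$ and some $\tau>t_0$, where $t_0$ is the first zero in time of the Jacobians $1+t\,b'(\epsilon_j)\cdot\nabla\epsilon_j$. Here we assume that $\rho=0$, that $f$ is constant outside a compact set, and that at time $t_0$ the Jacobians vanish at only finitely many points. If, in addition, the classical solution is bounded for $t<t_0$, then (11) also holds for some $\tau>t_0$.

Proof. Write $u=e_j$ and $\epsilon=\epsilon_j$.

a) For the viscous solution, $p=\beta\cdot\nabla u$ satisfies (10), with right side $\rho'(u)p-g(u)p^2$. The maximum principle bounds $p$ above in $S_\tau$, uniformly in $\mu$. In the limit $\beta\cdot D_xu$ is bounded above. Multiplying its diffuse part by $g(u)$ gives (14).

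b) Comparison of $u$ with its translates gives $b'(a)\cdot D_xu\le0$ for each $a$ in the interval. Apply this to a countable dense set of values of $a$ and to the density of $D_xu$ with respect to $|D_xu|$. By continuity we may then put $a=u(x,t)$, which gives (14) with $C=0$.

c) Let $d=b'(\epsilon)\cdot\nabla\epsilon$. For $t<t_0$ the map $\gamma(\cdot,t)$ is a diffeomorphism, and
$$\nabla u=\frac{\nabla\epsilon(y)}{1+t\,d(y)},\qquad b'(u)\cdot\nabla u=\frac{d(y)}{1+t\,d(y)}\le\max(d(y),0).$$

Fix $x_0$ and $R>\sup|b(\epsilon)|$. For $t<t_0$, let $B_t$ be the closed ball of radius $R(t_0-t)$ about $x_0$. The preimages of $B_t$ under $\gamma(\cdot,t)$ are nonempty, compact and connected, and they decrease as $t\uparrow t_0$. Their intersection is the fibre $\{y:\gamma(y,t_0)=x_0\}$, which is therefore nonempty and connected. If it had more than one point, it would consist of infinitely many zeros of the Jacobian. So it is a single point $y_0$, to which the preimages shrink.

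If $1+t_0d(y_0)>0$, the classical solution extends to a neighbourhood of $(x_0,t_0)$. It equals $u$ there, by local uniqueness.

Otherwise $d(y_0)=-1/t_0$. Then $b'(a)\cdot\nabla\epsilon(y)<0$ for $y$ near $y_0$ and $a$ in a small interval $I$ about $\epsilon(y_0)$. For $t$ close to $t_0$, the function $u(\cdot,t)$ on $B_t$ takes values in $I$ and decreases along every $b'(a)$ with $a\in I$. By local comparison, both properties persist in the cone of determinacy of $B_t$. This cone contains a neighbourhood of $(x_0,t_0)$, and (14) holds in it as in b).

Since $u$ is constant for large $|x|$, compactness gives (14) for some $\tau>t_0$. In both cases the oscillation of $u$ on small neighbourhoods of $(x_0,t_0)$ tends to zero. A lower bound on $|\det V|$ for $t<t_0$ therefore persists for a short time. Such a bound holds when the classical solution is bounded, by Proposition 3(i). $\Box$

Cases b) and c) apply to genuinely multidimensional equations. For instance, take $n=2$, $b(a)=(a,a^2)$ and $\rho=0$, as in an example of [3]. Then b) holds for all time when $|\epsilon_j|\le1/2$ and $\partial_{x_1}\epsilon_j\le-|\partial_{x_2}\epsilon_j|$.

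Case a) cannot be enlarged. The obstruction is the emission of characteristics by a contact shock, which is classical for nonconvex scalar laws [13].

**Proposition 6.** Let $N\ge2$ and let the $\rho^{(k)}$ be analytic. Then (2) has at most one entropy solution for every $f$ and $\tau$ if and only if $b'=g\beta$ with a fixed vector $\beta$ and $g\ge0$.

Proof. Sufficiency follows from Propositions 4 and 5. If the condition fails, there is $\xi\in\mathbb R^n$ such that $G=\xi\cdot F$ has an isolated inflection point. To simplify the notation we place it at $0$. Changing the sign of $\xi$ if necessary, we have $G''<0$ just to the left of $0$ and $G''>0$ just to the right.

Put $H(A,a)=G(A)-G(a)-G'(a)(A-a)$. For small $a<0<A$ we have $H(A,0)>0>H(0,a)$ and $H_a>0$. So for small $A>0$ there is a unique small root $a=A^*<0$. At this root $H_A=G'(A)-G'(A^*)>0$, so $A^*$ is a smooth decreasing function of $A$. The jump from $A$ on the left to $A^*$ on the right is admissible and has speed $G'(A^*)$.

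We solve $U_t+G(U)_\sigma=0$ with the datum
$$U_0=A/2\quad(\sigma<-1),\qquad U_0=A\quad(-1<\sigma<0),\qquad U_0=A^*\quad(\sigma>0).$$
A rarefaction fan leaves $\sigma=-1$ and reaches the shock $\sigma=tG'(A^*)$ at some time $t_1$. For $t_1\le t<t_2$, with $t_2$ close to $t_1$, continue the shock $\sigma=\Sigma(t)$, with left state $\ell(t)$, by
$$G'(\ell)=(\Sigma+1)/t,\qquad \Sigma'=G'(\ell^*).$$
Then $\frac{d}{dt}G'(\ell)=(\Sigma'-G'(\ell))/t<0$. So $\ell$ decreases, $\ell^*$ increases, and $\Sigma''<0$.

The forward tangents to the shock therefore fill the region $\Omega$ between the shock and the line $\sigma=tG'(A^*)$, without crossing. Assign the value $\ell^*(t')$ to the tangent issued at time $t'$. The resulting $U$ is continuous and piecewise classical off one admissible shock, so it is the Kruzhkov solution. In $\Omega$,
$$A^*<U<0,\qquad \sigma-tG'(U)=\Sigma(t')-t'\Sigma'(t')>0.\tag{16}$$

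Let $U_0^m$ be a mollification of $U_0$ at scale $1/m$. It takes values in $(A^*,0)$ only for $|\sigma|\le1/m$. Choose $f$ diagonal, with $\epsilon_1(x)=U_0^m(m\,\xi\cdot x)$ and with constant entries $A<\epsilon_2<\dots<\epsilon_N$. Take $\tau=t_2/m$. Then $\theta_j=O(1/m)$, so (11) holds for large $m$.

We have $e_1(x,t)=U^m(m\,\xi\cdot x,mt)$, where $U^m_t+G(U^m)_\sigma=\rho(U^m)/m$. Hence $U^m\to U$ in $L^1_{loc}$. In these variables, (15) for $j=1$ reads
$$\varphi_{-t/m}(U^m)=U_0^m\Big(\sigma-\int_0^tG'\big(\varphi_{-s/m}(U^m)\big)\,ds\Big).$$
Suppose that this holds for infinitely many $m$, and pass to an a.e. convergent subsequence. At almost every point of $\Omega$ the left side eventually lies in $(A^*,0)$. The argument of $U_0^m$ must then tend to zero, so $\sigma=tG'(U)$. This contradicts (16).

Thus (15) fails for large $m$, and Proposition 4(iii) gives a continuum of solutions. $\Box$

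## 5. A distinguished case: the viscous limit

Let $n=1$, $\rho^{(1)}(a)=a$ and $\rho=\tilde\rho=0$. By Hopf's theorem [14], for almost every $(x,t)$ each function
$$y\mapsto\int_0^y\epsilon_j+\frac{(x-y)^2}{2t}$$
has a single minimum point. This point is $y_j=x-te_j$, and $e_j=\epsilon_j(y_j)$. We call such $(x,t)$ *regular*. Formula (5) becomes a matrix Hopf–Lax formula:
$$w=\big(f(y_1)\mathbf v_1(y_1),\dots,f(y_N)\mathbf v_N(y_N)\big)\,\big(\mathbf v_1(y_1),\dots,\mathbf v_N(y_N)\big)^{-1}.\tag{17}$$

We compare it with the solution of the matrix Burgers equation
$$w_t+w_xw=\tfrac h2\,w_{xx},\qquad w(x,0)=f(x),\qquad h>0.\tag{18}$$
This problem has a unique local solution with $w$ and $w_x$ bounded. The solution persists while $w$ is bounded, because the equation is linear in $w_x$.

We use the matrix Hopf–Cole transformation [15]. Equation (18) is the compatibility condition of
$$h\psi_x=-w\psi,\qquad 2\psi_t=(w^2/h-w_x)\psi.$$
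An invertible solution $\psi$ of this pair grows at most exponentially in $x$ and satisfies $\psi_t=\frac h2\psi_{xx}$. It is therefore the heat evolution of a fundamental matrix of $h\psi_x=-f\psi$.

Define $\psi$ by this heat evolution for all $t>0$, and put $w^h=-h\psi_x\psi^{-1}$ wherever $\det\psi\ne0$. Throughout its lifespan the solution of (18) equals $w^h$, and $\det\psi$ does not vanish.

**Proposition 7.** i) At every regular point with $\det V\ne0$, the matrix $w^h$ is defined for small $h$ and tends to (17) as $h\to0$.

ii) Assume (12). For small $h$, the solution of (18) is global and is bounded uniformly in $x$, $t$ and $h$. It converges in $L^p_{loc}$, for every $p<\infty$, to the unique entropy solution.

iii) If $\det V<0$ at a regular point $(x_0,t_0)$, then for all small $h$ the solution of (18) blows up no later than $t_0$.

Proof. Let $\mathbf V=(\mathbf v_1,\dots,\mathbf v_N)$ and $B=\mathbf V^{-1}\mathbf V'$, which is bounded. Let $\delta_j$ be the $j$-th coordinate vector. We look for solutions of $h\psi'=-f\psi$ of the form
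$$\psi_j=\exp(-\Phi_j/h)\,\mathbf V(\delta_j+p),\qquad p_j=0,\qquad\Phi_j(0)=0.$$
With $\chi=B(\delta_j+p)$, the equation becomes
$$\Phi_j'=\epsilon_j+h\chi_j,\qquad hp_i'+(\epsilon_i-\epsilon_j)p_i=h(\chi_jp_i-\chi_i)\quad(i\ne j).$$

Each $\epsilon_i-\epsilon_j$ has a fixed sign and modulus at least some $\delta>0$. Hence $h\partial_y+\epsilon_i-\epsilon_j$ has an inverse of norm at most $1/\delta$ on bounded continuous functions. For small $h$, the contraction principle gives a solution $p=O(h)$ on the whole line. We obtain a fundamental matrix with columns
$$\psi_j(y,0)=\exp(-\Phi_j(y)/h)\,\mathbf v_j^h(y),\qquad \mathbf v_j^h=\mathbf v_j+O(h),\qquad\Phi_j'=\epsilon_j+O(h),$$
where the errors are uniform in $y$.

Let $\langle\cdot\rangle_j$ be the average in $y$ with respect to the probability density proportional to
$$\exp\Big(-\frac1h\Big[\Phi_j(y)+\frac{(x-y)^2}{2t}\Big]\Big).$$
The heat kernel formula gives
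$$\psi_j=Z_j\langle\mathbf v_j^h\rangle_j,\qquad -h\,\partial_x\psi_j=Z_j\langle f\mathbf v_j^h\rangle_j,$$
with the same scalar $Z_j>0$ in both. These exponential factors cancel in $w^h$:
$$w^h=\big(\langle f\mathbf v_1^h\rangle_1,\dots,\langle f\mathbf v_N^h\rangle_N\big)\,(V^h)^{-1},\qquad V^h=\big(\langle\mathbf v_1^h\rangle_1,\dots,\langle\mathbf v_N^h\rangle_N\big).\tag{19}$$

i) We have $\Phi_j(y)/h=h^{-1}\int_0^y\epsilon_j+O(|y|)$. At a regular point, Laplace's method therefore shows that the $j$-th probability measure converges to the unit mass at $y_j$. So $V^h\to V$, and (19) tends to (17).

ii) The determinant is multilinear in the columns. Thus $\det V^h$ is the average of $\det(\mathbf v_1^h(\eta_1),\dots,\mathbf v_N^h(\eta_N))$ over the product of the $N$ measures. By (12), it is at least $c_0-O(h)$ for all $x$ and $t$. Hence (19) is uniformly bounded, and the solution of (18) is global. Convergence follows from i) by dominated convergence. The limit is the unique entropy solution by Propositions 3, 4 and 5(a).

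iii) For small $h$, the determinant $\det\psi=Z_1\cdots Z_N\det V^h$ is negative at $(x_0,t_0)$, whereas it is positive at $t=0$. It therefore vanishes at an earlier time, which is impossible within the lifespan of the solution. $\Box$

The condition on the determinant cannot be dropped. Let $f(x)=R(x)\operatorname{diag}(-1,1)R(x)^{-1}$, where $R(x)$ is the rotation through the angle $x$. The eigenvalues are constant, $y_1=x+t$, $y_2=x-t$, and $\det V=\cos2t$. By Propositions 4 and 5(a), no entropy solution exists beyond $t=\pi/4$. By Proposition 7(iii), the upper limit of the viscous lifespans as $h\to0$ is at most $\pi/4$ as well.
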